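\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[margin=1.3in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\DLA}{\textsc{dla}}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dext}{\partial_{\mathrm{ext}}}

\title[DLA: external boundary, density, and large vacancies]
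{Diffusion-limited aggregation:\\
external boundary, density, and large vacancies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Dembo and Junge conjectured that the external boundary of
Diffusion-Limited Aggregation (\DLA{}) on $\Z^d$ grows linearly.
We prove this in all sufficiently high dimensions, with a constant
that is optimal to first order in $d$: eventually at least
$(2d-C\sqrt d\log d)n$ edges join the $n$-particle aggregate to the
infinite component of its complement. We also bound the density of
the limiting aggregate by $C(\log d)/d$. In every dimension $d\ge2$,
we show that the boundary stays linear when all holes below any fixed
size are filled, and that a positive fraction of Euclidean \DLA{}
escapes every compact region of optimal packing volume. The last
statement was previously known only in the plane.
\end{abstract}
\maketitle

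\section{Introduction}

In the Diffusion-Limited Aggregation (\DLA{}) model of Witten and
Sander \cite{WS}, a cluster grows by capturing, one at a time,
particles that wander in from infinity. Simulations show sparse
branching clusters, but very little of this picture has been proved.
Dembo and Junge \cite{DJ} recently showed that the number of boundary
edges of lattice \DLA{} is proportional to the number of particles.
Their count includes edges that face enclosed holes, so it leaves room
for an almost solid cluster with a sprinkling of isolated vacant
sites. They conjectured that the edges facing the outside are already
linear in number.

Theorem~\ref{thm:external} proves this conjecture in high dimensions
and identifies the growth rate to first order in $d$.
Theorem~\ref{thm:density} shows that the density of the aggregate
tends to zero with the dimension, and Corollary~\ref{cor:shapes} is
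the resulting shape exclusion. The remaining results cover every
$d\ge2$. Theorem~\ref{thm:cores} produces linearly many vacancies of
any prescribed size, both on and off the lattice, and
Corollary~\ref{cor:euclidean} uses them to rule out optimal packing.

\subsection{Lattice DLA}

Write $x\sim y$ for neighbors in $\Z^d$. Given a finite set $A$, let
$\overline A$ consist of $A$ and its neighbors, let $\partial_eA$ be
the set of edges with exactly one endpoint in $A$, and let $\cE(A)$ be
the set of edges with two. Denote by $\tau_A$ the first time a simple
random walk $(S_i)_{i\ge0}$ lies in $\overline A$, and put
\begin{equation}\label{eq:harmonic}
 \mu_A(y)\coloneqq\lim_{|z|\to\infty}
 \PP_z(S_{\tau_A}=y\mid\tau_A<\infty).
\end{equation}
Lattice \DLA{} is the Markov chain with $A_1=\{0\}$ and
$A_{n+1}=A_n\cup\{X_{n+1}\}$, where $X_{n+1}$ has conditional law
$\mu_n\coloneqq\mu_{A_n}$. We write $(\cF_n)$ for its filtration and
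$A_\infty\coloneqq\bigcup_nA_n$.

Let $G_n$ be the infinite component of $\Z^d\setminus A_n$, and let
$O_n$ be the union of the finite components, or \emph{holes}. The
\emph{external boundary} $\dext A_n$ is the set of edges between $A_n$
and $G_n$. Since $A_n$ is connected,
\begin{equation}\label{eq:trivial}
 |\dext A_n|\le|\partial_eA_n|\le(2d-2)n+2.
\end{equation}
Throughout, $C$ and $c$ are positive constants that \emph{do not
depend on $d$}. Their values may differ between occurrences.

\begin{theorem}\label{thm:external}
There are constants $d_0$ and $C$ such that for every $d\ge d_0$,
almost surely
\[
 \liminf_{n\to\infty}\frac{|\dext A_n|}{n}\ge 2d-C\sqrt d\,\log d>0
 \qquad\text{and}\qquad
 \limsup_{n\to\infty}\frac{|O_n|}{n}\le\frac{C\log d}{\sqrt d}.
\]
\end{theorem}

By \eqref{eq:trivial}, the leading term $2d$ cannot be improved. The
theorem also implies that all but a fraction $Cd^{-1/2}\log d$ of the
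particles touch $G_n$. For comparison, \cite[Theorem~1.1]{DJ} gives
$\liminf|\partial_eA_n|/n\ge b_d>0$ for the full boundary, and the
constant obtained there is at most $1/4$.

By \cite[Theorem~1.3]{DJ}, a large cube is unlikely ever to be more
than a fraction $1-\alpha(d)$ full, for some small $\alpha(d)>0$. In
high dimensions the cube in fact stays almost empty.

\begin{theorem}\label{thm:density}
For every $d\ge d_0$ there is $c_d>0$ such that every finite nonempty
$B\subset\Z^d$ with $|\partial_eB|\le c_d|B|$ satisfies
\[
 \PP\Bigl(|A_\infty\cap B|\ge\frac{C\log d}{d}\,|B|\Bigr)
 \le e^{-c_d|B|}.
\]
\end{theorem}

\begin{corollary}\label{cor:shapes}
Let $d\ge d_0$. Almost surely, every sequence of finite sets
$B_n\subset\Z^d$ with $|\partial_eB_n|=o(n)$ satisfies
\begin{equation}\label{eq:any-sets}
 |A_n\cap B_n|\le\frac{C\log d}{d}\,|B_n|+o(n),
\end{equation}
and every compact $R\subset\R^d$ of volume one satisfies
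\begin{equation}\label{eq:compact}
 \liminf_{n\to\infty}\frac{|A_n\setminus n^{1/d}R|}{n}
 \ge1-\frac{C\log d}{d}.
\end{equation}
\end{corollary}

The sets $B_n$ and $R$ are allowed to depend on the realization.
Dembo and Junge proved \eqref{eq:compact} with right side $b_d/(4d)$
and conjectured that the correct value is $1$.

\subsection{Euclidean DLA and large vacancies}

In Euclidean \DLA{} the particles are unit balls in $\R^d$, which we
identify with their centers. Start from $\cC_1=\{0\}$ and obtain
$\cC_{n+1}$ by adding to $\cC_n$ a point drawn from the Brownian
harmonic measure from infinity of $\{x:\dist(x,\cC_n)\le2\}$. This
measure is the total variation limit analogous to
\eqref{eq:harmonic}; see \cite[Section~1.2]{DJ}.

The next theorem applies to both models. Given an integer $r\ge10$,
associate with each $v\in10r\Z^d\setminus\{0\}$ a \emph{cell} and its
\emph{core},
\[
 Q_v\coloneqq v+[-5r,5r)^d,\qquad K_v\coloneqq v+[-r,r]^d.
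\]

\begin{theorem}\label{thm:cores}
For every $d\ge2$ and $r\ge10$ there is $\beta=\beta(d,r)>0$ such that
the following hold almost surely for all large $n$.

\noindent\textup{(a)} In either model, at least $\beta n$ cells
contain one of the first $n$ particles while their cores contain none.

\noindent\textup{(b)} At least $\beta n$ edges join $A_n$ to
components of $\Z^d\setminus A_n$ having more than $r^d$ sites.
\end{theorem}

Part (b) strengthens \cite[Theorem~1.1]{DJ} in every dimension: the
boundary remains linear after all holes up to any fixed size are
filled. To state the Euclidean consequence of part (a), let $\omega_d$
be the volume of the unit ball and $\Delta_d$ the optimal sphere
packing density. For $R$ of volume one, set
$P_n(R)\coloneqq(\omega_dn/\Delta_d)^{1/d}R$.

\begin{corollary}\label{cor:euclidean}
For every $d\ge2$ there is $\alpha=\alpha(d)>0$ such that, almost
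surely, all compact sets $R\subset\R^d$ of volume one satisfy
\[
 \liminf_{n\to\infty}\frac{|\cC_n\setminus P_n(R)|}{n}\ge\alpha.
\]
\end{corollary}

The case $d=2$ is \cite[Corollary~1.5]{DJ}, and
\cite[Remark~8.2]{DJ} predicts the cases $d\in\{3,8,24\}$. Our proof
needs no information about the structure of optimal packings.

\subsection{Past results}

The closest earlier work is \cite{DJ}, whose lattice results rest on
an energy built from second differences of the Green function. Before
that, Eberz-Wagner \cite{EW} had shown that planar \DLA{} forms
infinitely many holes. Most other rigorous work on $\Z^d$ bounds the
radius from above. This began with Kesten \cite{K87,K90} and was
continued by Lawler \cite[Section~2.6]{L91}, Benjamini and Yadin
\cite{BY}, and Losev and Smirnov \cite{LS}. Barlow, Pemantle and
Perkins \cite{BPP} analyzed a version of the model on trees, where
there are no loops.

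\subsection{Further questions}

Our results settle only part of the conjectures in
\cite[Section~1.4]{DJ}. Linear growth of $|\dext A_n|$ remains open
for $2\le d<d_0$, and we have not computed $d_0$. The corresponding
conjecture on the external surface area of Euclidean \DLA{} is also
open. We do not prove, in any fixed dimension, that the density is
zero or that the radius is of larger order than $n^{1/d}$. Finally, we
do not expect the error term in Theorem~\ref{thm:external} to be
sharp. Is the true rate $2d-2-o(1)$ as $d\to\infty$?

\subsection{Organization}

Section~\ref{sec:ideas} describes the method.
Section~\ref{sec:external} derives Theorem~\ref{thm:external} from
five lemmas, whose proofs occupy Section~\ref{sec:lemmas}.
Theorem~\ref{thm:density} and Corollary~\ref{cor:shapes} are proved in
Sections~\ref{sec:density} and~\ref{sec:shapes}.
Sections~\ref{sec:cores} and~\ref{sec:euclidean}, which can be read
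independently of the rest, treat Theorem~\ref{thm:cores} and
Corollary~\ref{cor:euclidean}.

\section{Proof Ideas}\label{sec:ideas}

\subsection{Lattice DLA}

Call the harmonic measure that a site has accumulated its \emph{age}.
Comparing attachments with accumulated harmonic measure is a standard
step in the radius bounds going back to Kesten. We use ages along the
path of the incoming walk. A fixed set stays vacant up to total age
$h$ with probability of order at most $e^{-h}$, and the walk can only
follow paths whose neighbors are all vacant. Hence, outside rare
places, the sites adjacent to its last few steps have total age
$O(\log d)$. On the other hand, a walk standing next to a site $y$
steps onto it with probability only $1/(2d)$. If $y$ is well
surrounded by the aggregate, many of the walks that miss $y$ attach
nearby soon afterwards. Together these facts show that well
surrounded sites typically attach at age $O((\log d)/d)$. This
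\emph{screening estimate} is Lemma~\ref{lem:screening}. Few sites
can attach at such a small age, which leads to
Theorem~\ref{thm:density}.

For Theorem~\ref{thm:external}, call a site \emph{heavy} if it has at
least $d/2$ occupied neighbors. Screening leaves only
$O(n(\log d)/d)$ heavy sites. The four-cycles of the lattice force
heavy sites to appear along any wall between a hole and the outside.
An observation of this kind is familiar from contour arguments in high
dimensions, such as that of Galvin and Kahn \cite{GK}. Harper's
inequality \cite{Har} then bounds the volume of the holes by
$C\sqrt d$ times the number of heavy sites, apart from regions where
the holes and their walls form a local majority. A Peierls argument
shows that these regions are negligible. Since the aggregate may be
very sparse, this has to be proved relative to $n$, for which we adapt
the covering argument for greedy lattice animals from \cite{CGGK}.

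\subsection{Euclidean DLA and large vacancies}

A particle that attaches in a core must first cross the rest of the
cell. The aggregate crosses that region too, so the particle has a
uniformly positive chance of being caught on the way. A similar
comparison of hitting probabilities appears in the proof of
\cite[Theorem~1.4]{DJ}. A cell holds boundedly many particles, so its
core stays empty with probability bounded below. In the Euclidean
model each empty core has room for an additional ball, and linearly
many such balls are incompatible with optimal density.

\section{Lattice DLA External Boundary: Proof of
Theorem~\ref{thm:external}}\label{sec:external}

In Sections~\ref{sec:external}--\ref{sec:shapes}, $d$ exceeds a
sufficiently large absolute constant and
\[
 \delta\coloneqq\frac{\log d}{d}.
\]
Let $N(x)$ be the set of neighbors of $x$, and put
$\deg_n(x)\coloneqq|N(x)\cap A_n|$. The closed $\ell^1$ ball
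$\cB(x,j)$ has at most $(3d)^j$ sites. A set is
\emph{$r$-separated} if distinct points of it are at $\ell^\infty$
distance at least $r$. For a function $w$ on $\Z^d$ we write
\[
 w(B)\coloneqq\sum_{y\in B}w(y),\qquad
 \|w\|\coloneqq\sum_y|w(y)|,\qquad
 \mu_k(w)\coloneqq\sum_y\mu_k(y)w(y).
\]
By the Azuma--Hoeffding inequality and Borel--Cantelli, a sum of $n$
uniformly bounded adapted variables almost surely differs from the sum
of their conditional means by $o(n)$. We refer to this as the
\emph{martingale strong law}.

The \emph{age} of $y$ at time $k$ is the $\cF_k$-measurable quantity
$\Lambda_k(y)\coloneqq\sum_{i=1}^k\mu_i(y)$, with $\Lambda_0=0$. The
\emph{attachment age} of $X_{k+1}$ is $\Lambda_k(X_{k+1})$. Note that
\begin{equation}\label{eq:young}
 \sum_{k\ge1}\mu_k(y)\ind\{\Lambda_k(y)\le\varepsilon\}\le\varepsilon
 \qquad(y\in\Z^d,\ \varepsilon>0).
\end{equation}
For $\cF_k$-measurable functions $f_k\colon\Z^d\to[-1,1]$, define
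\[
 Z_n(f)\coloneqq\prod_{k=1}^{n-1}
 \bigl(1+f_k(X_{k+1})\bigr)e^{-\mu_k(f_k)}.
\]
Since $(1+t)e^{-t}\le1$, this is a nonnegative supermartingale with
$Z_1=1$.

We use these supermartingales to mark the places where growth has been
atypical. Fix $j\in\{2,d\}$. For a path
$\gamma=(\gamma_0,\dots,\gamma_i)$ let
$V(\gamma)\coloneqq\bigcup_{0\le l<i}N(\gamma_l)$. With
$f^x_k(y)\coloneqq\ind\{y\sim x,\ \Lambda_k(y)\le1/20\}$, set
\begin{equation}\label{eq:test}
 M^x_n\coloneqq\frac12Z_n(f^x)+\frac1{2j}\sum_{i=1}^j
 \EE_x\bigl[Z_n\bigl(-\ind_{V(S_0,\dots,S_i)}\bigr)\bigr],
\end{equation}
where $\EE_x$ averages only over an auxiliary walk from $x$,
independent of the aggregate. The set of \emph{flagged} sites is
\[
 T_n\coloneqq\Bigl\{x:\max_{k\le n}M_k^x\ge d^{10}\Bigr\},
 \qquad T_\infty\coloneqq\bigcup_nT_n.
\]

\begin{lemma}\label{lem:concentration}
\textup{(a)} If $f_k\colon\Z^d\to[0,1]$ is $\cF_k$-measurable and
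$t>0$, then each of
\[
 \sum_{k\ge1}f_k(X_{k+1})\le2\sum_{k\ge1}\mu_k(f_k)+2t,\qquad
 \sum_{k\ge1}\mu_k(f_k)\le2\sum_{k\ge1}f_k(X_{k+1})+2t
\]
fails with probability at most $e^{-t}$.

\noindent\textup{(b)} Almost surely
$|T_n|\le d^{-10}(3d)^{j+1}n+o(n)$.

\noindent\textup{(c)} For every deterministic summable
$w\colon\Z^d\to[0,1]$,
\[
 \PP\bigl(w(T_\infty)\ge3d^{-10}\|w\|\bigr)
 \le\exp\bigl(-d^{-10}(3d)^{-2j}\|w\|\bigr).
\]
\end{lemma}

To measure how well a site is surrounded, and to combine this with its
age, put
\begin{align*}
 q_k(y)&\coloneqq\PP_y(S_i\in A_k\text{ for some }1\le i\le j),\\
 s_k(y)&\coloneqq(\Lambda_k(y)\wedge1)\,q_k(y)\,
          \ind\{N(y)\cap T_k=\varnothing\}.
\end{align*}
The following screening estimate holds for every growth history.

\begin{lemma}\label{lem:screening}
There is an absolute constant $C_0$ with the following property. If
$w,w'\colon\Z^d\to[0,\infty)$ satisfy $w(y)\le w'(x)$ whenever
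$|x-y|_1\le j+1$, then for all $k\ge1$,
\[
 \mu_k(ws_k)\le C_0\,\delta\,\mu_k(w').
\]
\end{lemma}

The case $j=d$ is used only in Section~\ref{sec:density}. The case
$j=2$ controls the internal edges and the \emph{heavy} sites
\[
 H_n\coloneqq\{x\in\Z^d:\deg_n(x)\ge d/2\},\qquad
 H_\infty\coloneqq\bigcup_nH_n.
\]

\begin{lemma}\label{lem:heavy}
\textup{(a)} Almost surely, for all large $n$,
\[
 |\cE(A_n)|\le C\sqrt{d\log d}\;n
 \qquad\text{and}\qquad |H_n|\le C\delta n.
\]
\textup{(b)} If $w\colon\Z^d\to[0,1]$ is deterministic and summable,
with $w(x)\le2w(y)$ whenever $x\sim y$, then
\[
 \PP\bigl(w(H_\infty)\ge C\delta\|w\|\bigr)\le3\exp(-d^{-15}\|w\|).
\]
\end{lemma}

Local averages will be taken with respect to the probability measures
\[
 \pi_x(y)\coloneqq\prod_{i=1}^d\tfrac14\,2^{-\dist(y_i-x_i,\{0,1\})}.
\]
Moving $x$ or $y$ to a neighbor changes $\pi_x(y)$ by a factor of at
most $2$, and $\sum_x\pi_x(y)=1$. The next lemma is deterministic.

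\begin{lemma}\label{lem:isoperimetry}
The set $F_n\coloneqq\{x:|N(x)\cap G_n|<d\}$ is finite and contains
$O_n$. For every $x\in\Z^d$,
\[
 \pi_x(F_n)\bigl(1-\pi_x(F_n)\bigr)\le C\sqrt d\;\pi_x(H_n).
\]
\end{lemma}

Our last lemma says that the aggregate cannot concentrate near a very
sparse random set. No independence between the two is assumed.

\begin{lemma}\label{lem:animals}
Let $r,L\ge1$ be integers and $p\le(7L)^{-2d}$. Suppose a random set
$\cS\subset\Z^d$ satisfies $\PP(\Gamma\subset\cS)\le p^{|\Gamma|}$ for
every finite $r$-separated $\Gamma$. Then for $n\ge L$, with
probability at least $1-e^{-n/L}$, at most $3(2r)^dn/L$ points of
$\cS$ lie within $\ell^\infty$ distance $L$ of $A_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:external}]
Let $\phi_n(x)\coloneqq\pi_x(F_n)$ and
$D_n\coloneqq\{x:\phi_n(x)>1/2\}$. Since $\sum_x\phi_n(x)=|F_n|$, the
set $D_n$ is finite, and Lemma~\ref{lem:isoperimetry} gives
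\begin{equation}\label{eq:holes}
 |O_n|\le|F_n|\le|D_n|+2\sum_{x\notin D_n}\phi_n(x)(1-\phi_n(x))
 \le|D_n|+C\sqrt d\,|H_n|.
\end{equation}
We claim that almost surely
\begin{equation}\label{eq:Dn}
 |D_n|\le n/d^2\qquad\text{for all large }n.
\end{equation}
Given this, \eqref{eq:holes} and Lemma~\ref{lem:heavy}(a) yield the
asserted bound on $|O_n|$. The bound on the external boundary then
follows from Lemma~\ref{lem:heavy}(a) and
\[
 |\dext A_n|\ge2dn-2|\cE(A_n)|-2d|O_n|.
\]

To prove \eqref{eq:Dn}, call $x$ \emph{bad} if
$\pi_x(H_\infty)\ge d^{-3/4}$. We first show that every finite
nonempty $d$-separated set $\Gamma$ satisfies
\begin{equation}\label{eq:bad}
 \PP(\text{all sites of $\Gamma$ are bad})\le\exp(-3^d|\Gamma|).
\end{equation}
Put $w\coloneqq\frac124^d\sum_{x\in\Gamma}\pi_x$. Divide $\Z$ into
blocks of $d$ consecutive integers, with $\{0,1\}$ in the middle of one
block. The maxima of $2^{-\dist(\cdot,\{0,1\})}$ over these blocks add
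up to at most $1+C2^{-d/2}$. Each product of $d$ blocks contains at
most one point of $y-\Gamma$, so
$w(y)\le\frac12(1+C2^{-d/2})^d\le1$. If all sites of $\Gamma$ are bad,
then $w(H_\infty)\ge d^{-3/4}\|w\|$. As $\|w\|=\frac124^d|\Gamma|$ and
$d$ is large, Lemma~\ref{lem:heavy}(b) gives \eqref{eq:bad}.

A \emph{$*$-path} is a sequence of distinct sites in which consecutive
sites are at $\ell^\infty$ distance one. For $\ell\ge1$, let
$\cS_\ell$ be the set of $v$ that start a $*$-path of bad sites with
$\ell$ steps inside the plane $v+\Z e_1+\Z e_2$. There are at most
$8^\ell$ candidate paths from $v$, and each contains a $d$-separated
set of at least $\ell/(4d^2)$ sites. Paths whose starting points are
at distance at least $2\ell+d$ are at distance at least $d$ from each
other. Thus \eqref{eq:bad} and a union bound show that, for every
finite $(2\ell+d)$-separated $\Gamma$,
\begin{equation}\label{eq:paths}
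 \PP(\Gamma\subset\cS_\ell)
 \le\bigl(8^\ell e^{-3^d\ell/(4d^2)}\bigr)^{|\Gamma|}
 \le\exp(-2^d\ell|\Gamma|).
\end{equation}

Let $U_{n,\ell}$ count the points of $\cS_\ell$ within $\ell^\infty$
distance $d$ of $A_n$. Apply Lemma~\ref{lem:animals} with $r=2\ell+d$
and $L=(3d\ell)^{d+2}$. For large $d$ we have $2r\le3d\ell$ and
$\exp(-2^d\ell)\le(7L)^{-2d}$ for all $\ell\ge1$. Hence for $n\ge L$,
\[
 \PP\bigl(U_{n,\ell}>3n/(3d\ell)^2\bigr)
 \le\exp\bigl(-n/(3d\ell)^{d+2}\bigr).
\]
The right side is summable over pairs $(n,\ell)$ with
$\ell\le\log n$. Moreover, by \eqref{eq:paths} and
$A_n\subset[-n,n]^d$, the probability that $U_{n,\ell}>0$ for some
$\ell>\log n$ is at most $2(2n+2d+1)^dn^{-2^d}$, which is summable in
$n$. By Borel--Cantelli, almost surely
\begin{equation}\label{eq:U}
 \sum_{\ell\ge1}U_{n,\ell}\le n/d^2\qquad\text{for all large }n.
\end{equation}

It remains to compare $|D_n|$ with this sum. If $v\notin D_n$ has a
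neighbor in $D_n$, then $1/4\le\phi_n(v)\le1/2$, so
Lemma~\ref{lem:isoperimetry} gives
$\pi_v(H_n)\ge c/\sqrt d\ge d^{-3/4}$. Such a site $v$ is bad. It is
also within $\ell^\infty$ distance $d$ of $A_n$, because
$H_n\subset\overline{A_n}$ and
$\pi_v(\{y:|y-v|_\infty\ge d\})\le d2^{1-d}$.

Recall that for a finite connected subset of $\Z^2$, its neighbors in
the infinite component of its complement form a $*$-connected set
\cite{DP,Tim}. Given $x\in D_n$, apply this to the component of $x$ in
$D_n\cap(x+\Z e_1+\Z e_2)$. The resulting $*$-connected set consists
of sites outside $D_n$ with a neighbor in $D_n$, and it contains
$x+\ell e_1$ and $x-\ell'e_1$ for some $\ell,\ell'\ge1$. Therefore
$v=x+\ell e_1$ is counted by $U_{n,\ell}$. The pair $(\ell,v)$
determines $x$, so \eqref{eq:U} implies \eqref{eq:Dn}.
\end{proof}

\section{Proofs of the lattice lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:concentration}]
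(a). For $a\in[0,1]$ we have $1+a\ge e^{a/2}$ and $1-a/2\ge e^{-a}$.
Hence
\begin{align*}
 \log Z_n(f)&\ge\sum_{k<n}\bigl(\tfrac12f_k(X_{k+1})-\mu_k(f_k)\bigr),\\
 \log Z_n(-f/2)&\ge\sum_{k<n}\bigl(\tfrac12\mu_k(f_k)-f_k(X_{k+1})\bigr).
\end{align*}
By the maximal inequality for nonnegative supermartingales, each left
side ever reaches $t$ with probability at most $e^{-t}$.

(b). For the rest of this proof, stop each $M^x$ when it first reaches
$b\coloneqq d^{10}$. This does not change $T_n$. Stopping amounts to
replacing the functions $f_k$ by zero from that time on. So $M^x$ is
still a convex combination, with deterministic coefficients, of
processes $Z(f)$ whose functions $f_k$ are adapted and supported in
$\cB(x,j)$. It follows that
\[
 |M^x_{k+1}-M^x_k|\le
 3b\bigl(\ind\{X_{k+1}\in\cB(x,j)\}+\mu_k(\cB(x,j))\bigr),
\]
and that $M^x_n=1$ unless $x$ is within $\ell^1$ distance $j+1$ of
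$A_n$. Therefore $\sum_x(M^x_n-1)$ is a supermartingale with
increments bounded by $6b(3d)^j$. It is at least
$b|T_n|-(3d)^{j+1}n$, and it is at most $o(n)$ by the martingale
strong law.

(c). If $f$ and $f'$ are supported in disjoint sets, then
$Z(f)Z(f')=Z(f+f')$. Thus $\prod_{x\in\Gamma}M^x$ is a nonnegative
supermartingale whenever $\Gamma$ is finite and the balls $\cB(x,j)$,
$x\in\Gamma$, are disjoint. For such $\Gamma$ the maximal inequality
gives $\PP(\Gamma\subset T_\infty)\le b^{-|\Gamma|}$.

Color $\Z^d$ greedily with $K\coloneqq(3d)^{2j}$ colors so that
distinct sites of the same color have disjoint balls. For each color
class $W$,
\[
 \EE e^{w(T_\infty\cap W)}
 \le\EE\prod_{x\in W}\bigl(1+2w(x)\ind\{x\in T_\infty\}\bigr)
 \le\prod_{x\in W}\Bigl(1+\frac{2w(x)}b\Bigr)\le e^{2w(W)/b}.
\]
H\"older's inequality gives
$\EE e^{w(T_\infty)/K}\le e^{2\|w\|/(bK)}$, and Markov's inequality
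completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:screening}]
We begin with a return estimate. The steps of a closed walk can be
matched in opposite pairs, so
$\PP_0(S_{2m}=0)\le(2m-1)!!\,(2d)^{-m}\le(m/(2d))^m$. For
$2\le m\le d$ this is at most $(m/(2d))^22^{2-m}$, whence
\begin{equation}\label{eq:return}
 \PP_0(S_2=0)=\frac1{2d},\qquad
 \sum_{l=3}^{2d}\PP_0(S_l=0)\le\frac C{d^2}.
\end{equation}

Fix the history up to time $k$, and abbreviate $A=A_k$, $\tau=\tau_A$
and $h=13\log d$. For $z\notin\overline A$ and $y\sim z$, consider the
following event for a walk started at $z$:
\[
 \cG_y\coloneqq\bigl\{\tau\le j,\quad
 \Lambda_k(V(S_0,\dots,S_\tau))\le h,\quad
 S_l\not\sim y\text{ for }1\le l<\tau\bigr\}.
\]
We claim that
\begin{equation}\label{eq:good-event}
 \PP_z(\cG_y)\ge q_k(y)-C/d\qquad\text{if }z\notin T_k.
\end{equation}
First, if the translated walk $S_i+y-z$ lies in $A$, then
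$S_i\in\overline A$. So $\PP_z(\tau\le j)\ge q_k(y)$. Second, on
$\{\tau=i\}$ the set $V=V(S_0,\dots,S_i)$ is disjoint from $A$, and so
$Z_k(-\ind_V)=e^{\Lambda_{k-1}(V)}\ge e^{\Lambda_k(V)-1}$. By
\eqref{eq:test},
\[
 \PP_z\bigl(\tau\le j,\ \Lambda_k(V(S_0,\dots,S_\tau))>h\bigr)
 \le2je^{1-h}M^z_k\le 2e\,d^{-2}.
\]
Third, $\PP_z(S_l\sim y)=2d\,\PP_z(S_{l+1}=y)=2d\,\PP_0(S_{l+2}=0)$,
and by \eqref{eq:return} the sum of these probabilities over
$1\le l<j$ is at most $C/d$. This proves \eqref{eq:good-event}.

Harmonic measure from infinity is the normalized equilibrium measure
\cite[Section~6.5]{LL}. That is, there is a positive multiple $u$ of
the function $z\mapsto\PP_z(\tau=\infty)$ such that
\begin{equation}\label{eq:flux}
 \mu_k(y)=\frac1{2d}\sum_{z\sim y}u(z)\qquad(y\in\overline A).
\end{equation}
The function $u$ vanishes on $\overline A$ and is harmonic elsewhere.
For a path $\gamma=(\gamma_0,\dots,\gamma_i)$ with $i\ge1$, put
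\[
 \Psi(\gamma)\coloneqq\ind\{\Lambda_k(V(\gamma))\le h\}
 \sum_{y\in V(\gamma)\setminus V(\gamma_1,\dots,\gamma_i)}
 w(y)\Lambda_k(y).
\]
If $s_k(y)>0$, then no neighbor of $y$ is flagged. Thus
\eqref{eq:good-event} and \eqref{eq:flux} give
\begin{align}
 \mu_k(ws_k)
 &\le\frac Cd\,\mu_k(w)+\frac1{2d}\sum_{z\notin\overline A}u(z)
     \sum_{y\sim z}w(y)\Lambda_k(y)\PP_z(\cG_y)\notag\\
 &=\frac Cd\,\mu_k(w)+\frac1{2d}\sum_{z\notin\overline A}u(z)\,
     \EE_z\bigl[\Psi(S_0,\dots,S_\tau);\,\tau\le j\bigr].
 \label{eq:forward}
\end{align}

We evaluate the last sum by reversing time. Let $(\xi_i)$ be the
Markov chain with $\xi_0$ distributed as $\mu_k$ that moves to a
neighbor $z$ with probability proportional to $u(z)$. By
\eqref{eq:flux} and harmonicity, it follows a given path
$x_0\in\overline A$, $x_1,\dots,x_i\notin\overline A$, $i\ge1$, with
probability $(2d)^{-i}u(x_i)$. The sum over $z$ in \eqref{eq:forward}
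therefore equals
\[
 \EE\sum_{i=1}^j\Psi(\xi_i,\xi_{i-1},\dots,\xi_0).
\]
The sets $V_i\coloneqq V(\xi_i,\dots,\xi_0)=\bigcup_{l=1}^iN(\xi_l)$,
$0\le i\le j$, increase with $i$ and lie in $\cB(\xi_0,j+1)$. Hence
\[
 \sum_{i=1}^j\Psi(\xi_i,\dots,\xi_0)
 \le w'(\xi_0)\sum_{i=1}^j\ind\{\Lambda_k(V_i)\le h\}\,
      \Lambda_k(V_i\setminus V_{i-1})
 \le h\,w'(\xi_0).
\]
Since $w\le w'$, we conclude that
$\mu_k(ws_k)\le(C/d+h/(2d))\mu_k(w')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Take $j=2$, so that $|T_n|\le27d^{-7}n+o(n)$ by
Lemma~\ref{lem:concentration}(b). Since $q_k(y)\ge\deg_k(y)/(2d)$, for
$0<\varepsilon<1$ we have
\[
 \deg_k(y)\le\deg_k(y)\ind\{\Lambda_k(y)\le\varepsilon\}
 +\frac{2d}{\varepsilon}s_k(y)
 +2d\,\ind\{N(y)\cap T_k\ne\varnothing\}.
\]
Substitute $y=X_{k+1}$ and sum over $k<n$. The left side becomes
$|\cE(A_n)|$. By \eqref{eq:young}, the conditional means of the first
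terms on the right add up to at most
$\varepsilon\sum_y\deg_n(y)=2d\varepsilon n$. By
Lemma~\ref{lem:screening} with $w=w'=1$, those of the second terms add
up to at most $2dC_0\delta n/\varepsilon$. The third terms contribute
at most $4d^2|T_n|$, since no site attaches twice. With
$\varepsilon=\sqrt\delta$, the martingale strong law gives the bound
on $|\cE(A_n)|$.

Next, let $w\ge0$ satisfy $w(x)\le2w(y)$ for $x\sim y$. We claim that
\begin{equation}\label{eq:heavy-count}
 w(H_n)\le C\sum_{k<n}w(X_{k+1})s_k(X_{k+1})+36d^2\,w(T_n).
\end{equation}
The last term accounts for all sites within $\ell^1$ distance two of
$T_n$. Let $x$ be any other site of $H_n$. Fewer than $d/4$ of its
neighbors in $A_n\setminus\{0\}$ have attachment age at most $1/20$.
Otherwise \eqref{eq:young} would give
$M_n^x\ge\frac122^{d/4}e^{-d/10}\ge d^{10}$. So at least $d/5$
neighbors of $x$ are particles $X_{k+1}$, $1\le k<n$, with attachment
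age above $1/20$. None of them has a neighbor in $T_n$, so each
satisfies $q_k(X_{k+1})\le20s_k(X_{k+1})$.

There are at least $cd^2$ pairs of these particles. Each pair gives a
two-step path through $x$ from its later member $X_{k+1}$ to $A_k$.
The total number of two-step paths from $X_{k+1}$ to $A_k$ is at most
$(2d)^2q_k(X_{k+1})$. Give each path the weight $w(x)$ of its
midpoint, which is at most $2w(X_{k+1})$. Counting the weighted paths
in these two ways proves \eqref{eq:heavy-count}.

With $w=1$, the bound on $|H_n|$ follows from \eqref{eq:heavy-count},
Lemma~\ref{lem:screening} and the martingale strong law.

For (b), use Lemma~\ref{lem:concentration}(a) twice with $t=\|w\|/d$.
Since $\sum_kw(X_{k+1})\le\|w\|$, its second inequality gives
$\sum_k\mu_k(w)\le4\|w\|$. Its first inequality and
Lemma~\ref{lem:screening} with $w'=8w$ then give
\[
 \sum_{k\ge1}w(X_{k+1})s_k(X_{k+1})
 \le16C_0\delta\sum_{k\ge1}\mu_k(w)+2t\le C\delta\|w\|.
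\]
Also $w(T_\infty)\le3d^{-10}\|w\|$ by
Lemma~\ref{lem:concentration}(c). Each of the three exceptional events
has probability at most $\exp(-d^{-15}\|w\|)$. Now let $n\to\infty$ in
\eqref{eq:heavy-count}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:isoperimetry}]
Drop the subscript $n$ and put $g(x)\coloneqq|N(x)\cap G|$. Then $g=0$
on $O$ and $g=2d$ outside a finite set, which gives the first
assertion.

Call a site \emph{light} if it is not in $H$. If $x\sim x'$ and
$x+e\in G$ for a unit vector $e$, then $x'+e\in G\cup A$. Hence
$g(x)\le g(x')+\deg(x')$, and
\begin{equation}\label{eq:light}
 |g(x)-g(x')|<d/2\qquad\text{for light neighbors }x,x'.
\end{equation}
Call $x$ \emph{regular} if it is light and has a light neighbor
outside $A$, and let $I$ be the set of sites that are not regular. A
light site outside $A$ has $g=0$ or $g>3d/2$, according to whether it
lies in $O$ or $G$. By \eqref{eq:light}, a regular site has $g<d/2$ or
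$g>d$. Using \eqref{eq:light} again, two regular neighbors are both in
$F$ or both outside it. Thus \emph{every edge of $\partial_eF$ has an
endpoint in $I$}. A light site of $I$ has more than $3d/2$ heavy
neighbors, so
$\ind_I(y)\le\ind_H(y)+d^{-1}\sum_{y'\sim y}\ind_H(y')$ and
\begin{equation}\label{eq:I-H}
 \pi_x(I)\le5\pi_x(H).
\end{equation}

We use the following standard consequence of Harper's vertex
isoperimetric theorem \cite{Har}: if $W\subset\{0,1\}^d$ and
$|W|\le2^{d-1}$, then at least $c|W|/\sqrt d$ vertices of
$\{0,1\}^d\setminus W$ have a neighbor in $W$. Let $Q$ be a translate
of $\{0,1\}^d$, and let $F'$ be the smaller of $Q\cap F$ and
$Q\setminus F$. For $W=F'\setminus I$, every neighbor of $W$ in
$Q\setminus W$ lies in $I$. Therefore
\begin{equation}\label{eq:cube}
 \min\{|Q\cap F|,|Q\setminus F|\}\le C\sqrt d\,|Q\cap I|.
\end{equation}

Now $\pi_0$ is the law of $Y+U$, where $U$ is uniform on $\{0,1\}^d$
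and $Y$ is an independent vector with independent coordinates,
$\PP(Y_i=t)=2^{-|t|}/3$. We claim that for $f\in L^2(\pi_0)$,
\begin{equation}\label{eq:poincare}
 \Var f(Y+U)\le C\,\EE\Var\bigl(f(Y+U)\mid Y\bigr).
\end{equation}
In one dimension the expectation on the right equals
$\frac1{12}\sum_s2^{-|s|}(f(s+1)-f(s))^2$. For $t\ge1$,
Cauchy--Schwarz gives
\[
 (f(t)-f(0))^2\le C2^{t/2}\sum_{s=0}^{t-1}2^{-s/2}(f(s+1)-f(s))^2,
\]
and a symmetric bound holds for $t\le-1$. Multiplying by
$\pi_0(t)\le2^{-|t|}$ and summing proves \eqref{eq:poincare} in one
dimension.

The passage to $d$ dimensions is the tensorization of maximal
correlation \cite{Wit}, which we recall. Consider the operator
$\mathsf Tf(y)\coloneqq\EE f(y+U)$ between the $L^2$ spaces of $Y+U$
and $Y$. It fixes constants, preserves means, and satisfies
$\EE\Var(f(Y+U)\mid Y)=\|f\|_2^2-\|\mathsf Tf\|_2^2$. So
\eqref{eq:poincare} says that $\mathsf T$ has squared norm at most
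$1-1/C$ on functions of mean zero. Split each one-dimensional space
into constants and functions of mean zero. The $d$-fold tensor power
of the one-dimensional operator is block diagonal for the induced
orthogonal decompositions, and every block other than the constants
obeys the same bound. This proves \eqref{eq:poincare} with a constant
independent of $d$.

Apply \eqref{eq:poincare} to $f=\ind_F(x+\cdot)$, and bound the
conditional variance by \eqref{eq:cube} with $Q=x+Y+\{0,1\}^d$. We
obtain $\pi_x(F)(1-\pi_x(F))\le C\sqrt d\,\pi_x(I)$, and
\eqref{eq:I-H} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:animals}]
Let $m\coloneqq\lceil2n/L\rceil\le3n/L$. A depth-first tour of a
spanning tree of $A_n$ has fewer than $2n$ steps. Recording every
$L$th position gives points $y_0=0,y_1,\dots,y_{m-1}$ with
$|y_i-y_{i-1}|_\infty\le L$, such that the cubes $y_i+[-2L,2L]^d$
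cover all sites within distance $L$ of $A_n$. There are at most
$(3L)^{dm}$ possible sequences. For each one, the union of the cubes
has at most $m(5L)^d$ sites, and hence at most $(e(5L)^d)^m$ subsets
of size $m$.

Any set of more than $m(2r)^d$ sites contains an $r$-separated subset
of size $m$. So the conclusion fails with probability at most
\[
 \bigl(e(15L^2)^dp\bigr)^m\le\bigl(e(15/49)^d\bigr)^m
 \le e^{-m}\le e^{-n/L}.\qedhere
\]
\end{proof}

\section{Lattice DLA Low Density: Proof of
Theorem~\ref{thm:density}}\label{sec:density}

In this section $j=d$. Set $c_d\coloneqq\frac14d^{-10}(3d)^{-2d}$, and
let $B^+$ be the set of sites within $\ell^1$ distance $d+1$ of $B$.
The hypothesis on $B$ implies $|B|\ge1/c_d$ and
\begin{equation}\label{eq:Bplus}
 |B^+\setminus B|\le(3d)^d|\partial_eB|\le|B|/d.
\end{equation}
Put $\varepsilon\coloneqq16C_0\delta<1$ and $t\coloneqq|B|/d$. Every
particle $y=X_{k+1}$ in $B$ has at least one of the following
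properties:
\[
 \text{(i) }\Lambda_k(y)\le\varepsilon,\quad
 \text{(ii) }N(y)\cap T_k\ne\varnothing,\quad
 \text{(iii) }q_k(y)<\tfrac12,\quad
 \text{(iv) }s_k(y)\ge\tfrac\varepsilon2.
\]
Let $n_1,\dots,n_4$ count the particles of each type over all times.

By \eqref{eq:young} and Lemma~\ref{lem:concentration}(a), we have
$n_1\le2\varepsilon|B|+2t$ except with probability $e^{-t}$. By
Lemma~\ref{lem:concentration}(c) with $w=\ind_{B^+}$, we have
$n_2\le2d|T_\infty\cap B^+|\le t$ except with probability
$e^{-4c_d|B|}$.

The bound on $n_3$ is deterministic. Let $y=X_{k+1}$ be of type (iii).
By \eqref{eq:return}, a walk from $y$ avoids $A_{k+1}=A_k\cup\{y\}$ at
times $1,\dots,d$ with probability at least $1/2-C/d$. For
$0\le i\le d$, reversing the first $i$ steps gives
\[
 \sum_{x\in B^+}\PP_x\bigl(S_i=y,\ S_l\notin A_{k+1}
 \text{ for }l\in\{0,\dots,d\}\setminus\{i\}\bigr)
 \ge\Bigl(\frac12-\frac Cd\Bigr)^2\ge\frac15.
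\]
On this event, $y$ is the earliest particle on the path
$S_0,\dots,S_d$ and is visited only at time $i$. The events for
different pairs $(i,y)$ are therefore disjoint. Summing over the pairs
gives $(d+1)n_3/5\le|B^+|$, so $n_3\le5t$ by \eqref{eq:Bplus}.

Finally, Lemma~\ref{lem:screening} with $w=\ind_B$ and $w'=\ind_{B^+}$
shows that
\[
 \mu_k\bigl(\{y\in B:s_k(y)\ge\varepsilon/2\}\bigr)
 \le\frac{2C_0\delta}{\varepsilon}\mu_k(B^+)=\frac18\mu_k(B^+).
\]
Using both inequalities of Lemma~\ref{lem:concentration}(a) and then
\eqref{eq:Bplus}, we get, except with probability $2e^{-t}$,
\[
 n_4\le\frac14\sum_{k\ge1}\mu_k(B^+)+2t
 \le\frac12|A_\infty\cap B^+|+3t\le\frac12|A_\infty\cap B|+4t.
\]
Adding the four bounds and allowing for the origin,
\[
 |A_\infty\cap B|\le1+2\varepsilon|B|+12t+\tfrac12|A_\infty\cap B|.
\]
Thus $|A_\infty\cap B|<C\delta|B|$ outside an event of probability at
most $4e^{-4c_d|B|}$. This is at most $e^{-c_d|B|}$ because
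$c_d|B|\ge1$.\qed

\section{Lattice DLA Shape Exclusion: Proof of
Corollary~\ref{cor:shapes}}\label{sec:shapes}

Let $\rho=C\delta$ be the density bound of Theorem~\ref{thm:density}.
Tile $\Z^d$ by the cubes $v+\{0,\dots,m-1\}^d$, $v\in m\Z^d$. Call a
cube \emph{dense} if $A_\infty$ occupies at least a fraction $\rho$ of
it, and let $\cS$ be the set of corners $v$ of the dense cubes. For
$m\ge2d/c_d$, Theorem~\ref{thm:density} applies to every finite union
of cubes, so $\PP(\Gamma\subset\cS)\le\exp(-c_dm^d|\Gamma|)$ for all
finite $\Gamma$.

For each large $m$ we may thus use Lemma~\ref{lem:animals} with $r=1$
and $L=m^{d+1}$. By Borel--Cantelli, almost surely, for all large $n$
the dense cubes that meet $A_n$ have total volume at most
$3\cdot2^dn/m$. A cube that meets both $B_n$ and its complement
contains an edge of $\partial_eB_n$. Consequently
\[
 |A_n\cap B_n|\le\rho|B_n|+m^d|\partial_eB_n|+3\cdot2^dn/m.
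\]
The almost sure event here does not depend on $(B_n)$. Letting
$n\to\infty$ and then $m\to\infty$ proves \eqref{eq:any-sets}.

For \eqref{eq:compact} we approximate as in \cite[Section~6]{DJ}.
Given $\eta>0$, cover $R$ by a finite union $R'$ of boxes of total
volume at most $1+\eta$. The sets $B_n=\Z^d\cap n^{1/d}R'$ satisfy
$|B_n|\le(1+\eta)n+o(n)$ and $|\partial_eB_n|=o(n)$. Apply
\eqref{eq:any-sets} and let $\eta\downarrow0$.\qed

\section{Large Vacancies: Proof of
Theorem~\ref{thm:cores}}\label{sec:cores}

From now on $d\ge2$ is arbitrary. We treat the two models together,
writing $\mu_k$ for the conditional law of particle $k+1$ and $\cF_k$
for the history. We first show that for some $\theta=\theta(d,r)>0$,
every cell and every history satisfy
\begin{equation}\label{eq:shell}
 \mu_k(Q_v\setminus K_v)\ge\theta\,\mu_k(K_v).
\end{equation}

Assume $\mu_k(K_v)>0$. Then some particle lies within distance $2$ of
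$K_v$. It is joined to the origin by a chain of particles with steps
of length at most $2$, and $|v|_\infty\ge10r$. So there is a particle
$a$ with $3r\le|a-v|_\infty\le3r+2$. Put
\[
 \Sigma\coloneqq\{x:|x-v|_\infty=3r\},\qquad
 \Omega\coloneqq\{x:2r<|x-v|_\infty<4r\}\subset Q_v\setminus K_v.
\]
Since $d\ge2$, each point of $\Sigma$ is joined to $a$ by a path of
length at most $Cdr$ that keeps distance at least $2$ from the
complement of $\Omega$. On the lattice, take a lattice path. A random
walk follows this path, and a Brownian motion follows it to within
distance one, with probability at least some $\theta(d,r)>0$. Hence an
incoming particle that reaches $\Sigma$ unattached goes on to attach
in $\Omega$ with probability at least $\theta$. Every particle that
starts far away and attaches in $K_v$ must first reach $\Sigma$
unattached. By the strong Markov property, for distant starting points
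$z$,
\[
 \PP_z(\text{attach in }\Omega)\ge\theta\,\PP_z(\text{attach in }K_v).
\]
Divide by the probability of attaching and let $|z|\to\infty$ to
obtain \eqref{eq:shell}.

Let $M=M(d,r)$ bound the number of particles that fit in a cube of
side $10r$. Let $N_k(v)$ be the number of particles in $Q_v$ at time
$k$, and with $p\coloneqq\theta/(1+\theta)$ define
\[
 Y_k^v\coloneqq p^{M-N_k(v)}\,
 \ind\{K_v\text{ contains none of the first $k$ particles}\}\in[0,1].
\]
Since $p^{-1}-1=\theta^{-1}$, inequality \eqref{eq:shell} gives
\[
 \EE[Y^v_{k+1}-Y^v_k\mid\cF_k]
 =Y_k^v\bigl(\theta^{-1}\mu_k(Q_v\setminus K_v)-\mu_k(K_v)\bigr)\ge0.
\]
Only cells containing a particle contribute to $\sum_v(Y^v_n-p^M)$,
and at most one term changes at each step. This sum is therefore a
submartingale with increments bounded by one, and it is almost surely
at least $-o(n)$ by the martingale strong law.

At time $n$, at least $n/M-1$ cells contain a particle. If $J_n$ of
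them have an empty core, then
\[
 -o(n)\le\sum_v(Y^v_n-p^M)\le J_n-p^M(n/M-1).
\]
This proves (a) with $\beta=p^M/(2M)$.

For (b), in each of these $J_n$ cells follow a lattice path from the
core to a particle, staying inside the cell. The first edge that
enters $A_n$ joins it to the component of $\Z^d\setminus A_n$
containing the core. That component has at least $(2r+1)^d$ sites, and
different cells give different edges.\qed

\section{Excluding Optimal Packing: Proof of
Corollary~\ref{cor:euclidean}}\label{sec:euclidean}

Work on the almost sure event of Theorem~\ref{thm:cores}(a) with
$r=10$. Let $R$ be compact with volume one, and put
$m_n\coloneqq|\cC_n\setminus P_n(R)|$. For large $n$, at least
$\beta n-m_n$ cells have an empty core and contain a point of
$\cC_n\cap P_n(R)$. Add the centers $v$ of these cells to
$\cC_n\cap P_n(R)$. The resulting set $W_n$ has mutual Euclidean
distances at least $2$, lies within distance $50\sqrt d$ of $P_n(R)$,
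and satisfies
\begin{equation}\label{eq:extra}
 |W_n|\ge(1+\beta)n-2m_n.
\end{equation}

A cube of side $L$ contains at most $(L+2)^d\Delta_d/\omega_d$ points
at mutual distances at least $2$, since repeating them with period
$L+2$ gives a packing. Fix a grid of such cubes. Those that meet $W_n$
lie within a bounded distance of $P_n(R)$. As $R$ is compact, the
volume of its $\eta$-neighborhood tends to one as $\eta\downarrow0$,
so these cubes have total volume at most $(1+o(1))\omega_dn/\Delta_d$.
Hence $\limsup|W_n|/n\le(1+2/L)^d$. Letting $L\to\infty$ and comparing
with \eqref{eq:extra}, we obtain $\liminf m_n/n\ge\beta/2$.\qed

\end{document}
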